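# A short proof that the framed KZB connection gives an associator in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taniguchi proved that Enriquez' connection on the configuration spaces of a closed Riemann surface has a unique operadic lift to the framed configuration spaces, and that its monodromy is an associator in the sense of Gonzalez. We give a short proof of both statements. The lift is read off from the two-point connection. The associator is the constant term of its holonomy between base points that compose exactly under substitution.

## 1. Introduction

Drinfeld [Dr] obtained an associator from the Knizhnik–Zamolodchikov (KZ) connection. Calaque, Enriquez and Etingof [CEE] treated genus one. Enriquez [E] constructed a flat connection on the unframed configuration spaces in every genus $g\ge1$; see [DS] for another proof of its flatness. Gonzalez [G] defined genus $g$ associators and conjectured that a framed version of this connection produces one. Campos, Idrissi and Willwacher [CIW] constructed higher genus associators in a different sense.

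Taniguchi [T] proved Gonzalez' conjecture, and I know of no other proof. The theorem below is his [T, Theorems 3.7, 4.4, 4.10, 5.12]. **What is new is the proof**, which is simpler in three ways.

1. The framing term is the collision limit of one coefficient of the two-point connection. No kernel expansions, bidifferential or auxiliary point are needed.
2. One identity (Proposition 2) describes the insertion of any planar configuration. It covers doubling, deletion and the comparison with the KZ connection.
3. The lengths of the tangent vectors record the scales of a parenthesisation, so base points compose exactly. Compatibility with cabling then follows from a one-variable estimate (Lemma 3). This replaces the eight lemmas of [T, §5] on tree coordinates, normalised solutions in several variables, and extension across diagonals.

The external inputs are Enriquez' theorem on the unframed connection, which is also the starting point of [T], and its classical planar analogue. Both are stated in §2. No result of [T] is assumed.

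Some ideas are borrowed. Comparing forms by poles and periods is the method of [E] and [T]. The short arguments for flatness and uniqueness are from [T], which also observes that the lift is a degeneration of the unframed connection. Regularisation by constant terms goes back to Deligne [De], and parenthesised braids to Bar-Natan [BN].

## 2. Definitions and statement

Write $\mathbf i=\sqrt{-1}$. Index sets are finite. Lie algebras and enveloping algebras are completed by degree, and all estimates are meant in each degree separately.

### Lie algebras

The Lie algebra $\mathfrak t_I$ has generators $x_i^a,y_i^a$ and $t_{ij}=t_{ji}$, for $i,j\in I$ and $1\le a\le g$. Their bidegrees are $(1,0)$, $(0,1)$ and $(1,1)$. With $u$ standing for any $x^a$ or $y^a$, the relations are
$$
\begin{aligned}
&[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0 &&(k,l\notin\{i,j\}),\\
&[u_i+u_j,t_{ij}]=0,\qquad [u_k,t_{ij}]=0 &&(k\notin\{i,j\}),\\
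&[x_i^a,x_j^b]=[y_i^a,y_j^b]=0,\qquad [x_i^a,y_j^b]=\delta_{ab}t_{ij} &&(i\ne j),\\
&\textstyle\sum_a[x_i^a,y_i^a]+\sum_{j\ne i}t_{ij}=(g-1)t_{ii}.
\end{aligned}
$$
The planar algebra $\mathfrak p_I$ has only the generators $t_{ij}$ and the first line of relations. The $t_{ii}$ are central. The quotients by their span are written $\bar{\mathfrak t}_I$ and $\bar{\mathfrak p}_I$.

Given $i\in I$ and a possibly empty set $J$, put $K=(I\setminus\{i\})\sqcup J$. Let $\sigma:K\to I$ send $J$ to $i$ and fix the rest. Operadic composition consists of the natural map $\mathfrak p_J\to\mathfrak t_K$ and the homomorphism
$$
\Delta:\mathfrak t_I\to\mathfrak t_K,\qquad
\Delta u_k=\sum_{\sigma k'=k}u_{k'},\qquad
\Delta t_{kl}=\sum_{\sigma k'=k,\ \sigma l'=l}t_{k'l'}.
$$
The images of these two maps commute. The same holds with $\mathfrak p$ in place of $\mathfrak t$.

### Spaces and forms

Let $C$ be a marked closed Riemann surface of genus $g$. Killing the $A$-loops gives a covering $\tilde C\to C$ with free deck group $F_g=\langle\gamma_1,\dots,\gamma_g\rangle$. It has a fundamental domain $\mathcal D$ with oriented boundary $\sum_a(\mathcal A_a-\gamma_a^{-1}\mathcal A_a)$, where $\mathcal A_a$ is a smooth lift of the $a$-th $A$-loop. Let $\eta_a$ be the holomorphic differentials with $\int_{\mathcal A_b}\eta_a=\delta_{ab}$. A superscript $(k)$ refers to the $k$-th factor of a product.

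Let $X_I$ be the space of distinct points $p_i\in C$ with nonzero tangent vectors $v_i$. Let $\tilde X_I$ be its preimage in $(T\tilde C)^I$, and let $Y_I$ be the analogue of $X_I$ for the plane.

Define the homomorphism $\rho:F_g^I\to\exp\mathfrak t_I$ by $\rho(\gamma_a^{(k)})=e^{-x_k^a}$. A form $A$ on $\tilde X_I$ is *automorphic* if $\gamma^*A=\operatorname{Ad}_{\rho(\gamma)}A$. Then $d-A$ is a connection on the bundle $(\tilde X_I\times\exp\mathfrak t_I)/F_g^I$ over $X_I$. This is the convention of [E, T], where $\gamma$ acts on forms by $(\gamma^{-1})^*$.

A *chart* is an open set $U\subset\tilde C$, possibly disconnected, that injects into $C$, together with a holomorphic injection $z:U\to\mathbb C$. The $F_g^I$-translates of the sets $U^I$ cover $\tilde C^I$. In a chart, or in the plane, put $\lambda_j=dz(v_j)$ and
$$
z_{jk}=z_j-z_k\ \ (j\ne k),\qquad z_{jj}=\lambda_j,\qquad
\omega^I=\frac1{4\pi\mathbf i}\sum_{j,k\in I}t_{jk}\,d\log z_{jk}.
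$$
This is the framed KZ form, and $d\omega^I=[\omega^I,\omega^I]=0$.

Let $L_k^a$ denote any loop in which the point $k$ traverses $\mathcal A_a$, framed by its velocity, while the other framed points stay fixed in the interior of $\mathcal D$. Put
$$
\beta(\xi)=\frac{\xi}{e^\xi-1},\qquad P_k^a=\beta(\operatorname{ad}x_k^a)\,y_k^a .
$$

### The inputs

For $g\ge1$, Enriquez constructs meromorphic $\bar{\mathfrak t}_I$-valued 1-forms $\alpha^I$ on $\tilde C^I$, compatible with relabelling. They have $y$-degree one, and their part of total degree one is $\sum_{k,a}\eta_a^{(k)}y_k^a$. With factors of $2\pi\mathbf i$ made explicit, they satisfy the following [E, Theorems 3 and 4, Lemma 6, Proposition 7].

- **(E1)** In every chart, $\alpha^I$ minus the image of $\omega^I$ is holomorphic on $U^I$.
- **(E2)** $\alpha^I$ is automorphic.
- **(E3)** $\int_{L_k^a}\alpha^I=P_k^a$.
- **(E4)** $d\alpha^I=[\alpha^I,\alpha^I]=0$.
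- **(E5)** Monodromy identifies the complex Malcev Lie algebra of $\pi_1\mathrm{Conf}_I(C)$ with $\bar{\mathfrak t}_I$.

We also use the planar version of (E5): KZ monodromy identifies the complex Malcev Lie algebra of the pure braid group with $\bar{\mathfrak p}_I$ [K, Dr]. For $g=0$, $\alpha^I$ is by definition the image of $\omega^I$ in $\bar{\mathfrak t}_I$.

### Insertion

Fix a Riemannian metric on $C$ and lift it to $\tilde C$. Let $p\in\tilde X_I$, let $q=(w_j,\nu_j)_{j\in J}\in Y_J$, and let $\tau\in\mathbb C^\times$ be small. Define $\mu_\tau(p,q)\in\tilde X_K$ by replacing $(p_i,v_i)$ with the framed points
$$
\Big(\operatorname{Exp}_{p_i}(\tau w_jv_i),\ \ \tau\nu_j\,(d\operatorname{Exp}_{p_i})_{\tau w_jv_i}(v_i)\Big),\qquad j\in J.
$$
In a chart, Taylor's formula gives
$$
z_{jk}\circ\mu_\tau=
\begin{cases}
\tau\lambda_i\,z_{jk}(q)\,(1+O(\tau))& j,k\in J,\\
z_{\sigma j,\sigma k}(p)\,(1+O(\tau))&\text{otherwise.}
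\end{cases}\tag{1}
$$
The errors and their first derivatives in $(p,q)$ are locally uniformly $O(\tau)$.

The *doubling map* $f_\tau$ is $\mu_\tau(\,\cdot\,,q)$ for $q=((0,1),(1,1))$, with the two new vectors divided by $\tau$. A family of $\mathfrak t_I$-valued 1-forms $A^I$ on $\tilde X_I$ is *operadic* if it is compatible with relabelling and $f_\tau^*A^K=\Delta A^I+O(\tau)$ locally uniformly. It is a *lift* if its image in $\bar{\mathfrak t}_I$ is $\alpha^I$.

### Associators

Fix a base point in $\tilde C$ with a nonzero tangent vector. Choose a small coordinate disc $U_0$ centred there, in which the vector is $\partial_z$.

Let $s$ be a parenthesised word using each letter of $I$ once. Let $V_s$ be the convex set of configurations in $U_0$ with all $\lambda_k>0$ and with the $z_k$ real and ordered as in $s$. A morphism $s\to s'$ of the groupoid $\mathbf{PaB}^f_C(I)$ is a homotopy class of paths in $X_I$ from $V_s$ to $V_{s'}$. The groupoid $\mathbf{PaB}^f_{\mathbb C}(I)$ is defined likewise from $Y_I$.

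Operadic composition is substitution on words and cabling on morphisms: $b\circ_ic$ is the class of $\mu_\tau(b,c)$ for small $\tau>0$. This class does not depend on the metric.

A *Gonzalez–Drinfeld associator* is a pair of families of functors
$$
\Phi:\mathbf{PaB}^f_{\mathbb C}(I)\to\exp\mathfrak p_I,\qquad Z:\mathbf{PaB}^f_C(I)\to\exp\mathfrak t_I .
$$
They must be compatible with relabelling, induce isomorphisms from the complex Malcev completions of the automorphism groups, and satisfy
$$
Z(b\circ_ic)=\Delta Z(b)\cdot\Phi(c),\qquad \Phi(b\circ_ic)=\Delta\Phi(b)\cdot\Phi(c).\tag{2}
$$
This spells out the isomorphism of pointed operad modules in [G, T]. The case $J=\varnothing$ is deletion of a strand. The case $|I|=1$, $b=\mathrm{id}$ is the inclusion of planar braids.

> **Theorem.** Let $C$ be a marked closed Riemann surface of any genus.
>
> **(A)** The family $(\alpha^I)$ has a unique operadic lift $(A^I)$. Each $A^I$ defines a flat holomorphic connection on $X_I$, meromorphic on $(TC)^I$. Its restriction to a fibre of $X_I\to\mathrm{Conf}_I(C)$ is $\frac1{4\pi\mathbf i}\sum_k t_{kk}\,d\log\lambda_k$.
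>
> **(B)** The regularised holonomy of $(A^I)$ is a Gonzalez–Drinfeld associator whose planar part is the KZ associator.

## 3. The lift

**Proposition 1.** *There is a lift $(A^I)$, compatible with relabelling, such that:*

- **(F1)** *in every chart, $A^I=\omega^I+\zeta^I$, where $\zeta^I$ is a holomorphic form on $U^I$;*
- **(F2)** *$A^I$ is automorphic;*
- **(F3)** $\int_{L_k^a}A^I=P_k^a$;
- **(F4)** $dA^I=[A^I,A^I]=0$.

*Proof.* For $g=0$, take $A^I=\omega^I$. The substitution $z\mapsto-1/z$ divides $z_{jk}$ by $z_jz_k$, and $\sum_kt_{jk}=0$ in $\mathfrak t_I$. So $\omega^I$ is Möbius invariant and defines a form on $X_I$. Any change of coordinate multiplies each $z_{jk}$ by a holomorphic unit on $U^I$, which gives (F1). Properties (F2) and (F3) are vacuous, and (F4) holds for the KZ form.

Let $g\ge1$. The relations of bidegree $(1,1)$ merely eliminate $[x_i^a,y_j^b]$ for $i\ne j$ and the traces $\sum_a[x_i^a,y_i^a]$. So this part of $\mathfrak t_I$ is the direct sum of the lines $\mathbb Ct_{ij}$, with $i=j$ allowed, and the spaces of traceless combinations $\sum_{a,b} m_{ab}[x_i^a,y_i^b]$. Let $\langle\,\cdot\,\rangle_{ij}$ be the coefficient of $t_{ij}$, extended by zero to other bidegrees. Then
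$$
\langle[x_i^a,y_i^b]\rangle_{ii}=\delta_{ab}\frac{g-1}g,\qquad
\langle[x_i^a,y_i^b]\rangle_{ij}=-\frac{\delta_{ab}}g\quad(j\ne i).\tag{3}
$$
An element of $\mathfrak t_I$ amounts to its image in $\bar{\mathfrak t}_I$ together with its coefficients $\langle\,\cdot\,\rangle_{kk}$.

Consider the scalar form $\chi=\langle\alpha^{\{1,2\}}\rangle_{12}$. By (E1), in a chart it is $\frac1{2\pi\mathbf i}d\log z_{12}$ plus a holomorphic form. By (1), the limit $\phi=\lim_{\tau\to0}f_\tau^*\chi$ exists on $\tilde X_{\{1\}}$, and locally
$$
\phi=\frac{d\log\lambda}{2\pi\mathbf i}+h(z)\,dz,\qquad h\text{ holomorphic}.\tag{4}
$$
By (E2) and (3),
$$
(\gamma_a,\gamma_a)^*\chi-\chi
=-\Big\langle\Big[x_1^a+x_2^a,\sum_{k,b}\eta_b^{(k)}y_k^b\Big]\Big\rangle_{12}
=-\frac{g-1}g\big(\eta_a^{(1)}+\eta_a^{(2)}\big).
$$
Therefore
$$
\gamma_a^*\phi-\phi=-2\,\frac{g-1}g\,\eta_a.\tag{5}
$$
Adding a combination of the $\eta_a$ preserves (4) and (5), so we may arrange that $\int_{L_1^a}\phi=-(g-1)/g$ for all $a$.

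Define $A^I$ to be the lift of $\alpha^I$ with
$$
\langle A^I\rangle_{kk}=\tfrac12\phi^{(k)}\qquad(k\in I).
$$
By (E1)–(E4), only the coefficients $\langle\,\cdot\,\rangle_{kk}$ of (F1)–(F4) need checking.

Formula (4) gives (F1) and $dA^I=0$. Property (F2) is (5), because $e^{-\operatorname{ad}x_j^a}$ changes $\langle A^I\rangle_{kk}$ by $-\delta_{jk}\frac{g-1}g\eta_a^{(k)}$. Property (F3) holds because
$$
\langle P_j^a\rangle_{kk}=-\tfrac12\langle[x_j^a,y_j^a]\rangle_{kk}=-\delta_{jk}\frac{g-1}{2g}.
$$
Finally, $[A^I,A^I]$ has $y$-degree two, so its coefficients $\langle\,\cdot\,\rangle_{kk}$ vanish. ∎

## 4. Operadicity and uniqueness

**Proposition 2.** *For every $i\in I$ and every $J$, locally uniformly on $\tilde X_I\times Y_J$,*
$$
\mu_\tau^*A^K=\Delta A^I+\omega^J+O(\tau).
$$

*Proof.* **Step 1: the defect is holomorphic.** In a chart, or in the plane, (1) gives
$$
\mu_\tau^*\omega^K=\Delta\omega^I+\omega^J+O(\tau).\tag{6}
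$$
Let $\delta:U^I\to U^K$ be the map $z\mapsto(z_{\sigma k})_{k\in K}$. By (F1) and (6),
$$
\mu_\tau^*A^K-\Delta A^I-\omega^J=D+O(\tau),\tag{7}
$$
where $D=\delta^*\zeta^K-\Delta\zeta^I$ is holomorphic on $U^I$.

Under $\gamma\in F_g^I$, the left side of (7) transforms by $\operatorname{Ad}_{\Delta\rho(\gamma)}$. This follows from (F2), because deck transformations are isometries and $\mathfrak p_J$ commutes with the image of $\Delta$. Hence (7) holds everywhere, with $D$ a holomorphic form on all of $\tilde C^I$ that obeys this transformation rule.

If $D\neq0$, its component of lowest degree is $F_g^I$-invariant. It is then a holomorphic 1-form on $C^I$, and so a combination of the $\eta_a^{(k)}$. It therefore suffices to show that $\int_{L_k^a}D=0$ for all $k$ and $a$. By (7) and (F3), this follows if
$$
\int_{\mu_\tau(L_k^a,q)}A^K=\Delta P_k^a\tag{8}
$$
for one fixed $q$ and all small $\tau>0$. For $k\ne i$, equation (8) is (F3).

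**Step 2: the left side of (8) for $k=i$.** Label $J=\{1,\dots,m\}$ and take $(w_j,\nu_j)=(\mathbf i j,1)$. Let $\ell(\theta)$ parametrise $\mathcal A_a$. For small $r\ge0$, the points $\operatorname{Exp}_{\ell}(r\mathbf i\ell')$ form a collar of $\mathcal A_a$ in $\mathcal D$. It is framed by the vectors $(d\operatorname{Exp}_\ell)_{r\mathbf i\ell'}(\ell')$.

Along $\mu_\tau(L_i^a,q)$, the point $j$ runs around the framed circle $r=\tau j$. We ignore the constant factor $\tau$ in its vector, since constant rescaling preserves $A^K$ by (F1) and (F2).

These circles are disjoint. So our loop is the diagonal of an $m$-torus in $\tilde X_K$, and is homologous to the sum of the $m$ loops in which just one point moves. The form $A^K$ is closed. Push the $j$-th loop out to $r=0$, where the period is $P_j^a$. It crosses the poles at the points $l<j$ of $J$, with residues $t_{lj}/2\pi\mathbf i$. Since $\mathcal A_a$ has the boundary orientation, the residue theorem shows that the left side of (8) is
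$$
\sum_{1\le j\le m}P_j^a-\sum_{1\le l<j\le m}t_{lj}.\tag{9}
$$

**Step 3: (9) equals $\Delta P_i^a$.** This is clear for $m\le1$. By splitting one point at a time, it suffices to treat $m=2$.

The operators $\xi_j=\operatorname{ad}x_j^a$ commute, $\xi_2y_1^a=\xi_1y_2^a=t_{12}$, and $(\xi_1+\xi_2)t_{12}=0$. Thus
$$
\beta(\xi_1+\xi_2)y_1^a-P_1^a=\frac{\beta(\xi_1+\xi_2)-\beta(\xi_1)}{\xi_2}\,t_{12}=\frac{\beta(\xi_1)-1}{\xi_1}\,t_{12}.
$$
Add the same identity with $1$ and $2$ exchanged. Since $\beta(-\xi)=\beta(\xi)+\xi$,
$$
\Delta P_i^a-P_1^a-P_2^a=\frac{\beta(\xi_1)-\beta(-\xi_1)}{\xi_1}\,t_{12}=-t_{12}.
$$
This proves (8), so $D=0$. ∎

**Proof of (A).** Fix $q=((0,1),(1,1))$ in Proposition 2. Constant rescaling of vectors preserves $A^K$, so the family is operadic. Its other stated properties follow from (F1), (F2) and (F4).

Let $A^I+\sum_kB_k^It_{kk}$ be another operadic lift, with scalar forms $B_k^I$. Double $i$ into $i,i'$ and project to $\bar{\mathfrak t}_K$, where the two lifts agree. Operadicity gives $2B_i^I\,t_{ii'}=0$ in $\bar{\mathfrak t}_K$.

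If $g\ge1$, the functional $\langle\,\cdot\,\rangle_{ii'}$ shows that $t_{ii'}\neq0$ there, so $B_i^I=0$.

If $g=0$ and $|I|\ge3$, pick two further labels $k,l\in K$. Sending $t_{ii'},t_{kl}$ to $1$, sending $t_{ik},t_{i'l}$ to $-1$, and sending the other generators to $0$ defines a character of $\bar{\mathfrak t}_K$. So again $B_i^I=0$. For smaller nonempty $I$, descend on $|I|$. The form indexed by $K$ determines the one indexed by $I$, because the doubling homomorphism $\Delta$ has deletion as a left inverse. ∎

## 5. The associator

From now on, choose the metric to be Euclidean on $U_0$. There $\mu_\tau$ inserts the framed points $(z_i+\tau\lambda_iw_j,\ \tau\lambda_i\nu_j)$.

The *transport* of a form $A$ along a path is $F(\mathrm{end})F(\mathrm{start})^{-1}$, where $dF=AF$. Let $b$ be a path in $X_I$ with both endpoints in the base disc. Lift it to start over $U_0^I$, so that it ends over some $\gamma U_0^I$. Its holonomy $\operatorname{Hol}(b)$ is $\rho(\gamma)^{-1}$ times the transport of $A^I$ along the lift. For a path in $Y_J$, $\operatorname{Hol}$ is the transport of $\omega^J$. Holonomy is multiplicative and homotopy invariant.

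The values of $\Delta A^I$ and $\omega^J$ commute. So for fixed paths $b$ and $c$, Proposition 2 gives
$$
\operatorname{Hol}(\mu_\tau(b,c))=\Delta\operatorname{Hol}(b)\cdot\operatorname{Hol}(c)+O(\tau).\tag{10}
$$

**Lemma 3.** *Let $\kappa$ and $h(u)$, $0<u\le1$, lie in one of our Lie algebras, with $h$ continuous and bounded. As $\tau\to0^+$, the transport of $(\kappa/u+h(u))\,du$ from $\tau$ to $1$ has the form*
$$
T(\tau)=\big(R+O(\sqrt\tau)\big)\,\tau^{-\kappa}
$$
*for a group element $R$. If $h$ depends on a parameter $\varepsilon$ and is $O(\varepsilon)$ uniformly in $u$, then $R=1+O(\varepsilon)$.*

*Proof.* The product $T(\tau)\tau^\kappa$ is the transport of $u^{-\kappa}h(u)u^\kappa\,du$. In each degree, $u^{\pm\kappa}$ is a polynomial in $\log u$. So this form is $O(u^{-1/2})\,du$, and in the second case it is $O(\varepsilon u^{-1/2})\,du$. Both claims follow by expanding its transport in iterated integrals, of which finitely many contribute to each degree. ∎

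### Base points and the definition of $Z$

Each letter $k$ of a parenthesised word $s$ has an *address* $d_0\dots d_{n-1}\in\{0,1\}^n$. It records the choices of left factor ($0$) or right factor ($1$) that lead to the letter from the outside. For small $\varepsilon>0$, define $q_s\in Y_I$ by
$$
z_k=\sum_{l<n}d_l\,\varepsilon^l,\qquad\lambda_k=\varepsilon^n.
$$
Let $p_s=\varepsilon q_s\in V_s$, scaling both positions and vectors. Substitution of nonempty words concatenates addresses, so
$$
p_{s\circ_ir}=\mu_1(p_s,q_r),\qquad q_{s\circ_ir}=\mu_1(q_s,q_r).\tag{11}
$$
If the addresses of $i$ and $k$ first differ in position $l$, then $z_{ik}(q_s)=\pm\varepsilon^l(1+O(\varepsilon))$, and the address of $i$ has length greater than $l$. Hence, at both $p_s$ and $q_s$,
$$
\lambda_i/z_{ik}=O(\varepsilon)\qquad(k\ne i).\tag{12}
$$

Germs of the form $Q(\log\varepsilon)+O(\varepsilon^e)$, with $Q$ a polynomial and $e>0$, form an algebra $\mathcal L$. The constant term $\operatorname{Reg}=Q(0)$ is an algebra homomorphism $\mathcal L\to\mathbb C$.

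Represent a morphism $b:s\to s'$ by a path $b_\varepsilon$ from $p_s$ to $p_{s'}$. Represent a planar morphism $c:r\to r'$ by a path $c_\varepsilon$ from $q_r$ to $q_{r'}$. Define
$$
Z(b)=\operatorname{Reg}\operatorname{Hol}(b_\varepsilon),\qquad\Phi(c)=\operatorname{Reg}\operatorname{Hol}(c_\varepsilon).
$$

To see that this makes sense, note that every $z_{jk}(p_s)$ is a nonzero polynomial in $\varepsilon$. By (F1), Lemma 3 applies along the arc $\varepsilon\mapsto p_s$, $0<\varepsilon\le\varepsilon_0$. So the transport $T_s$ from $\varepsilon$ to $\varepsilon_0$ has coefficients in $\mathcal L$, and so does
$$
\operatorname{Hol}(b_\varepsilon)=T_{s'}^{-1}\operatorname{Hol}(b_{\varepsilon_0})\,T_s.\tag{13}
$$
The same applies to $\Phi$. Since $\operatorname{Reg}$ is an algebra homomorphism, $Z$ and $\Phi$ are functors with group-like values. They are compatible with relabelling.

### Cabling

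**Lemma 4.** *Let $c_\varepsilon$ be any family of paths representing $c:r\to r'$, whose endpoints $q\in V_r$ and $q'\in V_{r'}$ have all positions in $[0,2]$. The representative of $b\circ_ic$ from $\mu_1(p_s,q)$ to $\mu_1(p_{s'},q')$ has holonomy*
$$
(1+O(\varepsilon))\cdot\Delta\operatorname{Hol}(b_\varepsilon)\cdot\operatorname{Hol}(c_\varepsilon)\cdot(1+O(\varepsilon)).
$$

*Proof.* By (12), for small $\varepsilon$ the segment $u\mapsto\mu_u(p_s,q)$, $0<u\le1$, stays in $V_{s\circ_ir}$. Restrict $A^K=\omega^K+\zeta^K$ to it.

- For $j,k\in J$, $z_{jk}$ is proportional to $u$. These terms give $\kappa\,du/u$, where $\kappa=\Delta t_{ii}/4\pi\mathbf i$.
- For $j\in J$ and $k\notin J$, we have $d\log z_{jk}=\lambda_iw_j\,du/(z_{ik}+u\lambda_iw_j)$. This is $O(\varepsilon)\,du$ by (12).
- The remaining $z_{jk}$ are constant.
- The form $\zeta^K$ gives $O(\lambda_i)\,du=O(\varepsilon)\,du$.

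So Lemma 3 applies, with $R=1+O(\varepsilon)$. The segment for $(p_{s'},q')$ likewise gives $R'=1+O(\varepsilon)$.

Now fix $\varepsilon$. Represent $b\circ_ic$ by shrinking from $u=1$ to $u=\tau$, following $\mu_\tau(b_\varepsilon,c_\varepsilon)$, and expanding again. Its holonomy is independent of small $\tau$. By (10), it equals
$$
\big(R'+O(\sqrt\tau)\big)\,\tau^{-\kappa}\Big(\Delta\operatorname{Hol}(b_\varepsilon)\operatorname{Hol}(c_\varepsilon)+O(\tau)\Big)\tau^{\kappa}\,\big(R+O(\sqrt\tau)\big)^{-1}.
$$
The element $\kappa$ commutes with the image of $\Delta$, because $t_{ii}$ is central. It commutes with $\mathfrak p_J$, because it lies in the image of $\Delta$. Letting $\tau\to0$ therefore gives $R'\,\Delta\operatorname{Hol}(b_\varepsilon)\operatorname{Hol}(c_\varepsilon)\,R^{-1}$. ∎

### Proof of (B)

**Composition.** For $J\ne\varnothing$, take $q=q_r$ and $q'=q_{r'}$ in Lemma 4. By (11), applying $\operatorname{Reg}$ gives $Z(b\circ_ic)=\Delta Z(b)\,\Phi(c)$.

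For $J=\varnothing$, the map $\mu_\tau$ is the map $\partial$ that forgets the point $i$. So (10) says that $\operatorname{Hol}(\partial b_\varepsilon)=\Delta\operatorname{Hol}(b_\varepsilon)$. Let $\bar s$ be $s$ with $i$ deleted. It remains to show that the transport inside $V_{\bar s}$ from $p_{\bar s}$ to $\partial p_s$ has constant term $1$.

We may assume $|I|\ge2$. Then $s$ is $s_0\circ_k(r\,i)$ or $s_0\circ_k(i\,r)$ for some words $s_0$ and $r$. By (11),
$$
p_{\bar s}=\mu_1(p_{s_0},q_r),\qquad\partial p_s=\mu_1(p_{s_0},q'),
$$
where $q'$ is $\varepsilon q_r$ translated by $0$ or $1$. Along the straight path from $q_r$ to $q'$, all the $z_{jl}$ scale by a common factor, which goes from $1$ to $\varepsilon$. Its holonomy is thus $\varepsilon^\kappa$ for a constant $\kappa$, and $\operatorname{Reg}\varepsilon^\kappa=1$. Lemma 4, applied to this path and the identity of $s_0$, gives the claim.

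The same proof works for $\Phi$, with $q_s$ in place of $p_s$, with (6) in place of Proposition 2, and with $\zeta=0$. This proves (2).

**$\Phi$ is the KZ associator.** Direct integration sends the positive half twist of two points to $e^{t_{12}/2}$, and the positive full turn of a vector to $e^{t_{11}/2}$.

The morphism $(12)3\to1(23)$ moves the positions from $(0,\varepsilon,1)$ to $(0,1,1+\varepsilon)$. With $u=z_{21}/z_{31}$, the KZ form is
$$
\frac1{2\pi\mathbf i}\big(t_{12}\,d\log u+t_{23}\,d\log(1-u)\big)
$$
plus central multiples of $d\log z_{31}$ and the $d\log\lambda_k$. The integrals of these central terms have constant term $0$. The variable $u$ runs from $\varepsilon$ to $1/(1+\varepsilon)=1-\varepsilon+O(\varepsilon^2)$. So we obtain the regularised transport from $0$ to $1$, which is Drinfeld's $\Phi_{\mathrm{KZ}}(t_{12},t_{23})$.

**Isomorphism.** By (13), on an automorphism group $Z$ is conjugate to the ordinary monodromy. The same holds for $\Phi$. Write $\operatorname{Lie}$ for the complex Malcev Lie algebra, which is a right exact functor.

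Let $g\ge1$. The space $X_I$ is a principal $(\mathbb C^\times)^I$-bundle over $\mathrm{Conf}_I(C)$. Its fibre loops are central, generate the kernel on $\pi_1$, and have holonomy $e^{t_{kk}/2}$. Monodromy therefore gives a commutative diagram with exact rows:
$$
\begin{array}{ccccccccc}
&&\mathbb C^I&\to&\operatorname{Lie}\pi_1X_I&\to&\operatorname{Lie}\pi_1\mathrm{Conf}_I(C)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\bigoplus_k\mathbb Ct_{kk}&\to&\mathfrak t_I&\to&\bar{\mathfrak t}_I&\to&0.
\end{array}
$$
The left arrow is bijective because the $t_{kk}$ are linearly independent (§3). The right arrow is bijective by (E5). Hence so is the middle arrow. The same diagram for the plane proves the claim for $\Phi$.

Let $g=0$. Then $Y_I$ is the complement in $X_I$ of the divisors $\{z_k=\infty\}$, so $\pi_1X_I$ is the quotient of $\pi_1Y_I$ by their meridians. The $\mathfrak p_I$-valued form $\omega^I$ has residue $\kappa=-\frac1{2\pi\mathbf i}\sum_lt_{kl}$ along the $k$-th divisor. A meridian of radius $\tau$ has transport $e^{2\pi\mathbf i\kappa}+O(\tau)$. By Lemma 3, its monodromy is conjugate to $\exp(-\sum_lt_{kl})$. Since $\mathfrak t_I$ is the quotient of $\mathfrak p_I$ by the elements $\sum_lt_{kl}$, the planar isomorphism descends to $\operatorname{Lie}\pi_1X_I\cong\mathfrak t_I$. ∎

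## 6. Two remarks

**The associator is that of [T].** The connections agree by uniqueness. At $p_s$, the tree coordinates of [T, §5] all equal $\varepsilon$, apart from the root coordinate, which is $0$. The normalised solutions used there thus have constant term $1$ at $p_s$, so the two monodromy functors agree.

**On (E2).** The appendix of [T] corrects the proof, but not the statement, of a monodromy formula [E, Lemma 9(b)]. The formula corresponds to (E2) for the $dz_i$-component $\alpha_i$ and a deck transformation in a variable $j\ne i$. This case can also be checked directly.

Put $p_j\in\mathcal D$ near $\gamma_a^{-1}\mathcal A_a$, and keep the other fixed points inside $\mathcal D$. Let $\theta$ and $\theta'$ be $\alpha_i$, as a form in $p_i$, with the $j$-th point at $p_j$ and at $\gamma_ap_j$ respectively. With $\xi_k=\operatorname{ad}x_k^a$, we need $e^{\xi_j}\theta'=\theta$.

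Both sides are automorphic in $p_i$. They have the same residues, since $e^{\xi_j}t_{ij}=e^{-\xi_i}t_{ij}$ and $\xi_jt_{ik}=0$ for $k\ne j$. The pole $\gamma_ap_j$ lies just across $\mathcal A_a$, so $\theta'$ has periods $P_i^b-\delta_{ab}t_{ij}$. Moreover,
$$
(e^{\xi_j}-1)P_i^b=\delta_{ab}\frac{e^{\xi_j}-1}{\xi_j}\,\beta(-\xi_j)\,t_{ij}=\delta_{ab}\,e^{\xi_j}t_{ij}.
$$
So the two sides have the same periods, and they are equal by the lowest-degree argument of Proposition 2.
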